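\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cW}{{\cal W}}
\newcommand{\lrd}{\overset{\leftrightarrow}{\partial}}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}

\begin{center}
{\large\bf All Goldstino Couplings to Matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

All local actions invariant under the standard nonlinear realization of $N$-extended supersymmetry in four dimensions are determined, to all orders in fields and derivatives, for Goldstinos coupled to matter, gauge fields and Nambu-Goldstone bosons. Each is shown to consist of the Akulov-Volkov determinant multiplying a covariant operator, together with finitely many Wess-Zumino terms. These terms are listed for every $N$ and proved to be independent. For $N=1$ and standard model matter there is exactly one. It has dimension six and is absent from the usual operator lists. A sum rule for Goldstino scattering is then derived which jointly bounds its coefficient and the couplings of axions to the Goldstino.

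\section{Introduction}

The spontaneous breaking of global supersymmetry (SUSY) leaves a massless fermion, the Goldstino, in the spectrum \cite{AV,FI}. The dynamics responsible for the breaking is unknown and may well be strongly coupled. It is therefore important to know exactly which Goldstino interactions the symmetry permits, since a low energy theorem is only as reliable as the list of operators on which it rests.

The leading self interactions of the Goldstino field $\lambda$ follow from the Akulov-Volkov Lagrangian
\be\label{AV}
\cL_{AV}=-\frac{1}{2\kappa^2}\det A,\qquad
A_\mu{}^\nu=\delta_\mu^\nu+i\kappa^2\lambda\sigma^\nu\lrd_\mu\bar\lambda ,
\ee
where $1/\kappa$ is the decay constant. Couplings to matter were obtained with superfields in Refs.~\cite{IK,SW}. Clark and Love \cite{CL} showed directly in components that
\be\label{IO}
I_\cO=\int d^4x\,\det A\;\cO
\ee
is invariant whenever $\cO$ is a singlet built from matter fields and SUSY covariant derivatives. Their construction has been extended to gauge fields \cite{CLLW} and to $N$ supersymmetries \cite{CLN}. Model dependent couplings were studied in Refs.~\cite{BFZ,LP}, and Antoniadis and Tuckmantel \cite{AT} catalogued couplings to standard model fields up to dimension eight. Constrained superfields provide another widely used construction \cite{KS,CDF}, most recently applied to general effective operators up to dimension six \cite{CFL}.

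These methods produce invariant actions, but they do not show that all invariant actions have been produced. Indeed Eq.~(\ref{IO}) is not exhaustive. A dimension six coupling of one photon to two Goldstinos was argued in Ref.~\cite{CLLW} to be incompatible with SUSY, and it does not appear in Ref.~\cite{AT}. Yet such a term occurs in supersymmetric Born-Infeld actions, where it is related to the Fayet-Iliopoulos term \cite{BI}. Its Lagrangian is of Wess-Zumino type. Closed invariant forms have long been used to construct such terms, both in superspace \cite{HM} and for other space-time symmetries \cite{GHJT}. For internal symmetries D'Hoker and Weinberg \cite{DW} proved that they are the only exceptions to the covariant construction, and related results hold for free actions of Lie groups \cite{AP}. We know of no corresponding result for Goldstinos coupled to matter and gauge fields.

In this paper we prove the converse of the Clark-Love construction and find all of its exceptions, for every $N$ and to all orders. After setting out the transformation laws, we show that an invariant action differs from Eq.~(\ref{IO}) by a Wess-Zumino term whose cohomology class is unique. We then list the classes. In the absence of Nambu-Goldstone bosons, each $U(1)$ gauge factor admits one extra coupling for $N=1$, three for $N=2$ and none for $N\geq3$, and there are no others. With Nambu-Goldstone bosons there are further couplings, given in Eq.~(\ref{list}). Finally, the completeness of the $N=1$ list is used to derive a sum rule which extends the bound of Dine, Festuccia and Komargodski \cite{DFK} to theories with massless photons.

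\section{Nonlinear Transformations and Covariant Forms}

We use the spinor conventions of Ref.~\cite{WB} and write $\theta^I=\kappa\lambda^I$, $I=1,\dots,N$. A sum over $I$ is understood in $A_\mu{}^\nu$ and similar bilinears. The remaining fields are the gauge fields $V=V_\mu dx^\mu$ of a compact connected gauge group, the Nambu-Goldstone bosons $\pi$ of a compact connected global group $G$ broken to a closed connected subgroup $H$, and finitely many Bose or Fermi matter fields $\phi$ of any spin. Any of these may be absent. The standard realization of SUSY \cite{IK,SW,CLLW} is
\begin{gather}
\delta\theta^I=\xi^I+\Lambda^\rho\partial_\rho\theta^I,\qquad
\delta\phi=\Lambda^\rho\partial_\rho\phi,\qquad
\delta\pi=\Lambda^\rho\partial_\rho\pi,\nonumber\\
\delta V_\mu=\Lambda^\rho\partial_\rho V_\mu+(\partial_\mu\Lambda^\rho)V_\rho,\qquad
\Lambda^\rho=-i(\theta\sigma^\rho\bar\xi-\xi\sigma^\rho\bar\theta).\label{susy}
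\end{gather}
An element $g\in G$ acts on $U=e^\pi$ by $U\to gUh^{-1}$, and on $\phi$ through $h(g,\pi)\in H$ \cite{CCWZ}. It acts on $\theta$ by a matrix $R(g)\in U(N)$, so that broken and unbroken R-symmetries are both allowed. The gauge group commutes with $G$ and acts only on $V$ and, linearly, on $\phi$. Higgs fields and massive vector fields count as matter. These transformation laws are held fixed throughout. In particular, we do not consider central charges acting on the fields or higher form gauge symmetries.

Write $U^{-1}dU=\omega+\eta$, where $\eta$ lies in the algebra of $H$ and $\omega$ in an invariant complement. The covariant forms are $\omega$ and
\begin{gather}
\Pi^\nu=dx^\mu A_\mu{}^\nu=dx^\nu+i(\theta\sigma^\nu d\bar\theta-d\theta\,\sigma^\nu\bar\theta),
\qquad \psi=R(U)^{-1}d\theta,\nonumber\\
F=dV+VV,\qquad D\phi=(d+\eta+V)\phi .\label{forms}
\end{gather}
Exterior products are implicit. Form degree and Grassmann parity give independent signs, so the $d\theta$'s commute with one another and
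\be\label{dPi}
d\Pi^\nu=2i\,d\theta\,\sigma^\nu d\bar\theta=2i\,\psi\sigma^\nu\bar\psi .
\ee
Under SUSY each covariant form varies by its Lie derivative along $\Lambda$. For $\Pi^\nu$ this holds because the shift of $\theta$ by $\xi$ supplies the term $d\Lambda^\nu$. Covariant derivatives are defined by
\be\label{cov}
\psi=\Pi^\mu\cD_\mu\theta,\quad \omega=\Pi^\mu\cD_\mu\pi,\quad
F=\tfrac12\Pi^\mu\Pi^\nu\cF_{\mu\nu},\quad D\phi=\Pi^\mu\cD_\mu\phi .
\ee
We call a quantity covariant if it transforms like a matter field, as these coefficients do. The operator $\cO$ in Eq.~(\ref{IO}) may be any Lorentz, $H$ and gauge singlet formed from $\cD\theta$, $\cD\bar\theta$, $\cD\pi$, $\cF$, $\phi$ and their covariant derivatives.

By an action we mean the integral of a local, Lorentz invariant Lagrangian with no explicit $x$ dependence. The Lagrangian is a formal power series in the fields, with finitely many derivatives at each power. This covers any derivative expansion. To see this, give $\partial_\mu$ and $V_\mu$ weight 1, $\theta$ weight $-\frac12$, and $\pi,\phi$ weight 0. All the transformations are then homogeneous, so the terms of each weight can be treated separately. Lagrangians with the same Euler-Lagrange derivatives are identified. An action is invariant if its SUSY, $G$ and gauge variations vanish in this sense, the gauge parameter being counted as a field. Quantization conditions on the coefficients are not addressed.

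The \emph{order} of an expression is the smallest number of fields in any of its terms, and those terms form its leading part. Let $y$ stand for $\theta,\bar\theta,\pi$. The only pieces of the transformations which lower the number of fields are the constant shifts of $y$ and $V\to V+d\epsilon$. The leading part of a covariant quantity is annihilated by them. It is therefore a polynomial in
\be\label{tensors}
\partial_\mu y,\qquad \partial_\mu V_\nu-\partial_\nu V_\mu,\qquad \phi
\ee
and their derivatives. We call these variables \emph{linear tensors}. Conversely, any singlet polynomial in linear tensors becomes the leading part of an operator $\cO$ when derivatives are replaced by covariant ones.

Lastly, let $\cW$ be the algebra of Lorentz, $H$ and gauge singlet polynomials in $\Pi,\psi,\bar\psi,\omega,F$ with constant coefficients. Here $dx,dy,V,dV$ are regarded as independent generators, so the space $\cW^p$ of $p$-forms does not vanish for $p>4$. By Eq.~(\ref{dPi}), the Maurer-Cartan equation and the Bianchi identity, $d$ maps $\cW$ into itself. The leading part of an element of $\cW$ is a polynomial in $dx,dy,dV$, and a nonzero element of $\cW^p$ has order at most $p$.

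\section{The General Invariant Action}

Following the idea of Ref.~\cite{DW}, we describe variations of the fields by letting them depend on a parameter $t$, or on two parameters $t_1,t_2$. The gauge field is given arbitrary components $V_t$ along the new directions. These components and the $t$ derivatives of all fields have compact support in $x$. The forms (\ref{forms}) and their transformation laws extend unchanged to the larger space.

For a 5-form or a 6-form $\gamma$, let $\langle\gamma\rangle$ be the $x$ integral of the coefficient of $dt\,d^4x$ or of $dt_1dt_2\,d^4x$ respectively. If $\cE$ is a functional linear in the $t$ derivatives and in $V_t$, we set $\curl\cE=\partial_{t_1}\cE_{(2)}-\partial_{t_2}\cE_{(1)}$, where $\cE_{(i)}$ is evaluated with $t_i$ in place of $t$. For a 4-form $\beta$, a 5-form $\alpha$ and an action $I$, Stokes' theorem gives
\be\label{stokes}
\langle d\beta\rangle=\partial_t\!\int\beta,\qquad
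\langle d\alpha\rangle=\curl\langle\alpha\rangle,\qquad
\curl\partial_tI=0 .
\ee

Expanding the covariant forms in the basis $(\Pi^\mu,dt)$ produces, in addition to Eq.~(\ref{cov}), the covariant components
\be
\Delta^r=(\cD_t\theta,\ \cD_t\bar\theta,\ \cD_t\pi,\ \cF_{t\mu},\ \cD_t\phi).
\ee
We shall work with functionals of the form
\be\label{covE}
\cE=\int d^4x\,\det A\,\sum_r\Delta^rE_r ,
\ee
in which the $E_r$ are covariant local functions of the four dimensional fields. Such a functional is invariant under all the symmetries. Since $dt\,\Pi^0\Pi^1\Pi^2\Pi^3=dt\,d^4x\det A$, the functional $\langle\alpha\rangle$ has this form for every $\alpha\in\cW^5$.

So does $\partial_tI$ for every invariant action $I$. When $V_t=0$, the $\Delta^r$ are related to the $t$ derivatives of the fields $\Phi^r=(y,V_\mu,\phi)$ by a matrix whose leading part is the identity. Inverting it defines the $E_r$. A nonzero $V_t$ changes $\Delta^r$ by a gauge variation, which does not contribute because $I$ is gauge invariant. Now $\partial_tI$ is invariant, while the $\Delta^r$ are covariant and can be chosen arbitrarily at $t=0$. Hence the $E_r$ are covariant.

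Invariant actions can be built from any closed $\alpha\in\cW^5$. The anticommutator of $d$ with $y\,\partial/\partial(dy)+V\,\partial/\partial(dV)$ counts the number of fields, and a 5-form has no field independent term. Thus $\alpha=d\beta$, with $\beta$ local, Lorentz invariant and independent of $x$. We define the Wess-Zumino action
\be\label{WZ}
I_\alpha=\int\beta,\qquad \partial_tI_\alpha=\langle\alpha\rangle .
\ee
Its SUSY and $G$ invariance follow from those of $\langle\alpha\rangle$. Along a gauge variation, $V_t$ can be chosen to make every $\Delta^r$ vanish, so $I_\alpha$ is also gauge invariant. If $\beta$ can be taken in $\cW^4$, then $I_\alpha$ has the form (\ref{IO}).

To show that there are no further invariants we need two preliminary results. The first is a rule for counting derivatives. Let $\gamma_m$ be a polynomial in $dx,dy,dV$ of form degree 5 or 6 containing $m$ fields, and suppose that $\langle\gamma_m\rangle=0$. The integrand is linear in the components of $dy$ and $dV$ along $t$ (or $t_1$). At $t=0$ these are arbitrary functions of $x$, so the integrand vanishes pointwise, for all values of the components of $dy$ and $dV$. Now select a monomial of $\gamma_m$. Among the directions not occupied by its $dx$'s, assign one to each factor $dy$ and two to each factor $dV$, with an independent coefficient for each factor. The term containing the product of these coefficients comes from the selected monomial alone. Hence $\gamma_m=0$.

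Moreover, $\langle\gamma_m\rangle$ contains no $\phi$ and exactly $m$ derivatives, counting those along $x$ and $t$ together. Functionals with different numbers of derivatives are independent, as is seen by rescaling all coordinates. This gives the \emph{counting rule}: if $\langle\gamma_m\rangle$ equals a functional whose $\phi$ independent terms all contain more than $m$ derivatives, then $\gamma_m=0$.

The second result extends the covariant Poincar\'e lemma of gauge theory \cite{BBH} to fields with a shift symmetry. Let $T$ be a $p$-form in four dimensions which is a polynomial in linear tensors. Suppose that $dT=0$ if $p<4$, or that its Euler-Lagrange derivatives vanish if $p=4$. We claim that
\be\label{lemma}
T=dJ+P(dx,dy,dV),
\ee
where $J$ is a polynomial in linear tensors and $P$ is an exterior polynomial with constant coefficients.

By polarization we may take $T$ to be linear in each of $n$ distinct fields. We use induction on $n$, the case $n=0$ being immediate. Single out one field $u$, and consider forms which are linear in $u$ and its derivatives, with coefficients polynomial in the linear tensors of the other fields. A form in this class which satisfies the hypothesis on $T$ is $d$ of another form in the class. For $p=4$ this follows by integrating by parts. For $p<4$, represent the term with the most derivatives of $u$ as a polynomial in a momentum $k_\mu$. This term is annihilated by multiplication with $k_\mu dx^\mu$, and so is a multiple of $k_\mu dx^\mu$ by exactness of the Koszul complex. It can be removed by subtracting an exact form, and the step is repeated until nothing remains.

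If $u=\phi$, this already proves Eq.~(\ref{lemma}). If $u=y$, it gives $T=d(yK+J)$, where $J$ contains only differentiated $y$. Since $T$ contains no undifferentiated $y$, we have $dK=0$ and
\be\label{casey}
T=dJ+dy\,K .
\ee
If $u=V$, it gives $T=dJ_1(V)$. The form $J_1(d\epsilon)$ is then closed. The same argument applied to $\epsilon$ yields $J_1(d\epsilon)=d(\epsilon K+M)$, where $dK=0$ and $M$ contains only differentiated $\epsilon$. Define $M(V)$ by replacing $\partial_{\mu_1}\!\cdots\partial_{\mu_k}\epsilon$ with $\partial_{(\mu_1}\!\cdots\partial_{\mu_{k-1}}V_{\mu_k)}$. Then $J=J_1-VK-dM(V)$ vanishes for $V=d\epsilon$, so it is a polynomial in linear tensors, and
\be\label{caseV}
T=dJ+dV\,K .
\ee
In Eqs.~(\ref{casey}) and (\ref{caseV}), $K$ is a closed form of degree less than four in the linear tensors of $n-1$ fields. Applying Eq.~(\ref{lemma}) to $K$ completes the induction.

We now take an arbitrary invariant action $I$ and construct $\cO$ and $\alpha\in\cW^5$ order by order. The form $\alpha$ is not assumed to be closed. Suppose that
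\be\label{rem}
\cE=\partial_t(I-I_\cO)-\langle\alpha\rangle
\ee
has order at least $n$, as is true for $n=1$ with $\cO=0$ and $\alpha=0$. Since $\cE$ has the form (\ref{covE}), its part with $n$ fields is
\be
\cE_n=\int d^4x\,\big[\partial_ty\,E_y+(\partial_tV_\mu-\partial_\mu V_t)E^\mu+\partial_t\phi\,E_\phi\big],
\ee
where the $E$'s are now polynomials of degree $n-1$ in linear tensors.

By Eq.~(\ref{stokes}), $\curl\cE=-\langle d\alpha\rangle$. If $d\alpha$ had order $m\leq n$, its leading part $\gamma_m$ would obey $\langle\gamma_m\rangle=0$ for $m<n$, or $\langle\gamma_n\rangle=-\curl\cE_n$ for $m=n$. In the $\phi$ independent terms of $\cE_n$ every field carries a derivative, so those of $\curl\cE_n$ contain at least $n+1$ derivatives. Both possibilities contradict the counting rule. Therefore
\be\label{closed}
d\alpha\ \text{ has order greater than } n,\qquad \curl\cE_n=0 .
\ee

Choose $V_{t_2}=t_1f(x)$ and $V_{t_1}=0$, with all other fields independent of the parameters. The second equation then gives $\partial_\mu E^\mu=0$, so that $\cE_n$ does not depend on $V_t$. For $V_{t_1}=V_{t_2}=0$ it is the integrability condition ensuring that $\cE_n=\partial_tI_n$, where
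\be
I_n=\frac1n\int d^4x\,\big[yE_y+V_\mu E^\mu+\phi E_\phi\big]\equiv\int d^4x\,\cL_n .
\ee
Now $E_y$ differs from $\partial\cL_n/\partial y$ by a total derivative. Its Euler-Lagrange derivatives are thus the derivatives of the $E$'s with respect to undifferentiated $y$, and these vanish. Also, the 3-form $E_V$ defined by $VE_V=V_\mu E^\mu d^4x$ is closed. Equation (\ref{lemma}) applies to both:
\be
E_y\,d^4x=dJ_y+P_y,\qquad E_V=dJ_V+P_V .
\ee
After an integration by parts we find
\be\label{step}
\cE_n=\partial_t\!\int d^4x\,\cO_n+\langle\alpha_n\rangle ,
\ee
with
\be
n\,\cO_n\,d^4x=-dy\,J_y+dV\,J_V+\phi E_\phi\,d^4x,\qquad
n\,\alpha_n=dy\,P_y+dV\,P_V .
\ee

The Lorentz group, $H$ and the constant gauge transformations act linearly on the fields and leave $\cE_n$ invariant. The representations involved are finite dimensional and completely reducible, so $\cO_n$ and $\alpha_n$ in Eq.~(\ref{step}) may be replaced by their singlet parts. They are then the leading parts of a covariant operator and of an element of $\cW^5$. Adding these to $\cO$ and $\alpha$ raises the order of Eq.~(\ref{rem}) to at least $n+1$, and the induction proceeds.

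Since $\alpha_n=0$ for $n>5$, the form $\alpha$ is fixed after five steps. Equation (\ref{closed}) with $n=6$ then forces $d\alpha=0$. Continuing the construction of $\cO$ to all orders gives $I=I_\cO+I_\alpha$.

It remains to decide when $I_\alpha$ itself has the form (\ref{IO}). Suppose that $\langle\alpha\rangle=\partial_tI_\cO$, where $\cO$ has order at least $n\geq0$, and let $\cO_n$ be its part with $n$ fields. The $\phi$ independent terms of $\partial_t\int d^4x\,\cO_n$ contain at least $n+1$ derivatives. By the counting rule, $\alpha$ has order greater than $n$, and hence $\partial_t\int d^4x\,\cO_n=0$. Thus $\cO_nd^4x=dJ+P$ by Eq.~(\ref{lemma}), and $J$ and $P$ may be taken to be singlets.

Let $\hat J$ and $\hat P\in\cW^4$ be their covariant completions, with $dx$ replaced by $\Pi$. In view of Eq.~(\ref{dPi}), both $d\hat J$ and $\hat P$ reduce in four dimensions to $d^4x\det A$ times a covariant operator. The replacement
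\be
d^4x\det A\,\cO\to d^4x\det A\,\cO-d\hat J-\hat P,\qquad \alpha\to\alpha-d\hat P
\ee
preserves $\langle\alpha\rangle=\partial_tI_\cO$ and makes the order of $\cO$ at least $n+1$. When $n=5$ is reached, the remaining $\alpha$ has order greater than five and so vanishes. The original $\alpha$ was therefore $d$ of an element of $\cW^4$.

Altogether, we have shown that \emph{every invariant action can be written as}
\be\label{main}
I=\int d^4x\,\det A\;\cO+I_\alpha,\qquad \alpha\in\cW^5,\quad d\alpha=0 .
\ee
\emph{The class of $\alpha$ in $H^5(\cW)$ is uniquely determined by $I$, every class occurs, and $I$ has the Clark-Love form if and only if this class is zero.}

\section{Wess-Zumino Couplings}

We next evaluate $H^5(\cW)$. Let ${\cal S}$ denote the Lorentz singlet polynomials in $\Pi,d\theta,d\bar\theta$. The algebra $\cW$ is the $G$ invariant part of the tensor product of ${\cal S}$, the differential forms on $G/H$, and the algebra ${\cal I}$ of gauge invariant polynomials in $F$. The differential vanishes on ${\cal I}$. Averaging over the compact group $G$ commutes with $d$, and $G$ acts trivially on the cohomology of $G/H$ because it is connected. The K\"unneth formula thus gives
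\be\label{kunneth}
H^5(\cW)=\bigoplus_{p=0}^5H^p({\cal S})^G\otimes{\cal B}^{5-p},\qquad
{\cal B}=H^*(G/H)\otimes{\cal I}.
\ee
The cohomology of the SUSY algebra has been studied extensively \cite{coh}. We need only its Lorentz singlets with $p\leq5$, and we derive these directly. Complex coefficients are used, with real combinations taken at the end.

Consider a singlet with $k$ factors of $\Pi$, $i$ of $d\theta$ and $j$ of $d\bar\theta$. The product of the $\Pi$'s is a scalar for $k=0,4$, a vector for $k=1,3$, and an antisymmetric tensor for $k=2$. Hence $k+i$ and $k+j$ are even. By Eq.~(\ref{dPi}) both numbers are preserved by $d$. Up to complex conjugation, forms of degree at most five occur only for
\be
(k+i,k+j)=(0,0),\ (2,0),\ (4,0),\ (2,2),\ (4,2),\ (4,4).
\ee
Introduce
\be
Z^{IJ}=d\theta^Id\theta^J,\quad
X^I{}_J=i\Pi_\mu\,d\theta^I\sigma^\mu d\bar\theta_J,\quad
Y^{IJ}=\Pi^\mu\Pi^\nu\,d\theta^I\sigma_{\mu\nu}d\theta^J .
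\ee
Here $Z^{IJ}$ is antisymmetric, so that it vanishes for $N=1$, while $Y^{IJ}$ is symmetric. The identity $\sigma^\mu_{\alpha\dot\alpha}\sigma_{\mu\beta\dot\beta}=-2\epsilon_{\alpha\beta}\epsilon_{\dot\alpha\dot\beta}$ yields, with nonzero constants of proportionality,
\be\label{dXY}
dX^I{}_J\propto Z^{LI}\bar Z_{LJ},\qquad dY^{IJ}\propto Z^{L(I}X^{J)}{}_L .
\ee

The first three sectors contain no $\Pi$. They consist of $1$, the $Z^{IJ}$ and the products $Z^{IJ}Z^{LM}$. All of these are closed, and no nonzero combination is exact.

The sector $(2,2)$ consists of the 3-forms $X^I{}_J$ and the 4-forms $Z^{IJ}\bar Z_{LM}$. Identify the former with $N\times N$ matrices and the latter with linear maps on antisymmetric tensors. By Eq.~(\ref{dXY}), $d$ sends a matrix to its action as a generator on antisymmetric tensors. The kernel is everything for $N=1$, the traceless matrices for $N=2$, and zero for $N\geq3$. Counting dimensions, the map is onto for $N\leq3$. For $N\geq4$ the traceless part of $Z\bar Z$ lies outside its image.

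The sector $(4,2)$ begins with the 4-forms $Y^{IJ}$. The spin $\frac12$ part of a product of three $d\theta$'s has the $U(N)$ Young diagram $[2,1]$, so the 5-forms transform as $[2,1]\otimes\bar N$. For $N=1$ there are no such 5-forms, and $Y$ is a nontrivial class. For $N\geq2$ they comprise one symmetric tensor, one antisymmetric tensor and, if $N\geq3$, one traceless irreducible representation. The symmetric tensor is $dY^{IJ}\neq0$. The other two representations contain $Z^{12}X^L{}_L$ and $Z^{12}X^1{}_N$ respectively, and
\be
d(Z^{12}X^L{}_L)\propto Z^{12}Z^{LM}\bar Z_{LM}\neq0,\qquad
d(Z^{12}X^1{}_N)\propto Z^{12}Z^{L1}\bar Z_{LN}\neq0 .
\ee
By Schur's lemma, this sector has no cohomology in degrees four and five when $N\geq2$.

The sector $(4,4)$ begins with $\Pi^0\Pi^1\Pi^2\Pi^3$, followed by the 5-forms
\be
C^I{}_J=\epsilon_{\mu\nu\rho\sigma}\Pi^\mu\Pi^\nu\Pi^\rho\,d\theta^I\sigma^\sigma d\bar\theta_J .
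\ee
The trace of $C$ is a nonzero multiple of $d(\Pi^0\Pi^1\Pi^2\Pi^3)$ and corresponds to the Akulov-Volkov action. The traceless part is irreducible. It is not closed, since $dC^1{}_2$ contains the term $Y^{11}\bar Z_{12}$. This sector therefore contributes nothing.

It follows that $H^1({\cal S})=H^5({\cal S})=0$. In particular, every action for the Goldstinos alone has the form (\ref{IO}), for any $N$. Writing $\alpha_q$ and $\tilde\alpha_q$ for elements of ${\cal B}^q$, the complete list of classes in Eq.~(\ref{main}) is
\be\label{list}
\begin{array}{ll}
N=1:&\alpha=\alpha_5+X\alpha_2+(Y\alpha_1+{\rm h.c.}),\\[3pt]
N=2:&\alpha=\alpha_5+X_0\,\alpha_2+(Z\alpha_3+ZZ\alpha_1+{\rm h.c.}),\\[3pt]
N=3:&\alpha=\alpha_5+(Z\alpha_3+ZZ\alpha_1+{\rm h.c.}),\\[3pt]
N\geq4:&\alpha=\alpha_5+(Z\bar Z)_0\,\tilde\alpha_1+(Z\alpha_3+ZZ\alpha_1+{\rm h.c.}).
\end{array}
\ee
The subscript $0$ denotes the traceless part. Each independent $G$ singlet component of a Goldstino form multiplies its own element of ${\cal B}$.

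The terms $\alpha_5$ are the ordinary Wess-Zumino-Witten and axion-gauge field couplings, which are supersymmetric without any Goldstino. The space ${\cal B}^1$ is spanned by the forms $da_l$ for the Nambu-Goldstone bosons $a_l$ of broken $U(1)$ symmetries. The space ${\cal B}^2$ is spanned by the Abelian field strengths $F^k$ and the classes $\Omega\in H^2(G/H)$, such as the K\"ahler form of a projective space. The terms $Z\alpha_3$ couple $\lambda^{[I}\partial_\mu\lambda^{J]}$ to a topological current, such as the Skyrmion current. If $G=H$, then ${\cal B}$ has only even degrees and only the terms with $X$ survive. This gives the numbers stated in the Introduction, with no R-symmetry imposed.

For $N=1$ the vanishing of $Z$ allows $\Pi_\mu$ to be replaced by $dx_\mu$ in $X$, so that exactly
\be
X=d\Big[\tfrac i2(\theta\sigma_\mu d\bar\theta-d\theta\,\sigma_\mu\bar\theta)\,dx^\mu\Big].
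\ee
Also, the self duality of $\sigma^{\mu\nu}$ makes $Y$ proportional in four dimensions to $d^4x\det A\,\cD_\mu\theta\sigma^{\mu\nu}\cD_\nu\theta$ when $R$ is trivial. The most general invariant $N=1$ action is consequently
\begin{align}
I={}&\int d^4x\,\det A\;\cO+I_{\alpha_5}\nonumber\\
&+\frac i2\int d^4x\;\epsilon^{\mu\nu\rho\sigma}\Big(\kappa\sum_k\zeta_kF^k_{\mu\nu}
+\kappa^2\Omega_{ij}(\pi)\partial_\mu\pi^i\partial_\nu\pi^j\Big)\lambda\sigma_\sigma\lrd_\rho\bar\lambda\nonumber\\
&+2\sqrt2\,\kappa\int d^4x\,\det A\sum_la_l\big(w_l\,\cD_\mu\lambda\sigma^{\mu\nu}\cD_\nu\lambda+{\rm h.c.}\big),
\label{N1}
\end{align}
with $\zeta_k$ real and $w_l$ complex. The last line is present only if $G$ contains no R-symmetry, since $Y$ carries R-charge. For an R-axion, a vertex of the same kind arises within $\cO$ from the factor $R(U)^{-1}$ in $\cD\lambda$.

With standard model fields, the hypercharge term in the second line is thus the only coupling, of any dimension, which the Clark-Love construction misses. To identify it, we use
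\be
\sigma^\mu\bar\sigma^\nu\sigma^\rho=\eta^{\mu\rho}\sigma^\nu-\eta^{\nu\rho}\sigma^\mu-\eta^{\mu\nu}\sigma^\rho+i\epsilon^{\mu\nu\rho\sigma}\sigma_\sigma .
\ee
For Goldstinos obeying the free field equation, the term proportional to $\zeta$ becomes
\be\label{photon}
-\kappa\zeta\,F_{\mu\nu}\,\partial^\mu j^\nu,\qquad j^\nu=\lambda\sigma^\nu\bar\lambda .
\ee
This is the dimension six operator excluded in Ref.~\cite{CLLW}. Its coefficient can vanish in particular models, as it does for the photon in those of Ref.~\cite{LP}, but the symmetry does not require this.

Nor is the operator redundant. For a Weyl fermion $\chi$ of charge $e$, photon exchange turns it into a contact term $(\lambda\chi)(\bar\lambda\bar\chi)$ of strength $2e\kappa|\zeta|$. This may be compared with the Fayet-Iliopoulos model \cite{FI} in its phase with unbroken $U(1)$. There $\kappa=1/|D|$, the Yukawa coupling is $\sqrt2e$, and the squared masses are split by $\pm eD$. Scalar exchange gives the same contact term with strength $2e/|D|$, corresponding to $|\zeta|=1$.

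\section{Goldstino Sum Rule}

Symmetry leaves the constants in Eq.~(\ref{N1}) free, but unitarity restricts them. Consider an $N=1$ theory, realized as in Section 2, whose only massless particles are the Goldstino, Abelian gauge bosons and the Nambu-Goldstone bosons of $G/H$. Massive particles are integrated out and all fields are canonically normalized.

A graph with four external Goldstinos scales with energy as $E^{\sum_v(d_v-4)}$ up to logarithms, where $d_v$ is the dimension of the vertex $v$. Because Eq.~(\ref{N1}) is complete, the relevant vertices can be read off from it. All have $d_v\geq5$. Those with four or more Goldstinos have $d_v\geq8$, with equality only for the quartic term of $\cL_{AV}$. Those with two Goldstinos and at least one boson have $d_v\geq6$, with equality only for Eq.~(\ref{photon}) and for vertices of the type $a\,\partial\lambda\,\partial\lambda$. On the Goldstino mass shell,
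\be
\partial_\mu\lambda\sigma^{\mu\nu}\partial_\nu\lambda=\tfrac12\partial_\mu\lambda\partial^\mu\lambda=\tfrac14\Box\lambda^2 ,
\ee
so the latter vertices reduce to
\be\label{axion}
\sum_la_l\,\Box S_l,\qquad S_l=\frac{\kappa}{\sqrt2}\,(w_l\lambda^2+\bar w_l\bar\lambda^2).
\ee
From here on $l$ runs over all the Nambu-Goldstone bosons, including an R-axion if there is one.

A connected graph contains either a vertex with at least four Goldstinos, or two vertices each having two Goldstinos and at least one boson. The amplitude thus starts at order $E^4$. At this order only the Akulov-Volkov vertex and the tree level exchange of one boson contribute.

On the mass shell, the Akulov-Volkov vertex is equivalent to $\frac12\kappa^2\bar\lambda^2\Box\lambda^2$ \cite{KS}. The exchanges are found by completing the square in the boson kinetic terms. Each scalar gives $-\frac12S_l\Box S_l$. Each photon gives, up to a total derivative,
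\be
\tfrac14\kappa^2\zeta_k^2(\partial_\mu j_\nu-\partial_\nu j_\mu)^2
=-\tfrac12\kappa^2\zeta_k^2\,j_\nu\Box j^\nu
=-\tfrac12\kappa^2\zeta_k^2\,\bar\lambda^2\Box\lambda^2 ,
\ee
where we have used $\partial_\mu j^\mu=0$, $\Box\lambda=0$ and the Fierz identity. No poles remain, and the amplitude is that of the contact interaction
\be\label{L4}
\cL_4=\frac{\kappa^2}{2}\,\rho\;\bar\lambda^2\Box\lambda^2
-\frac{\kappa^2}{4}\Big(\sum_lw_l^2\,\lambda^2\Box\lambda^2+{\rm h.c.}\Big),
\ee
where $\rho=1-\sum_k\zeta_k^2-\sum_l|w_l|^2$.

Let $s,t,u$ now be the Mandelstam variables. The matrix element of $\lambda^2$ between a two Goldstino state and the vacuum is twice the spinor product $\langle12\rangle$, with $|\langle12\rangle|^2=s$. The first term of Eq.~(\ref{L4}) therefore gives the forward elastic amplitude $2\kappa^2\rho s^2$, for equal helicities and, by crossing, for opposite ones. An operator $c\,\lambda^2\Box\lambda^2$ reverses both helicities, with amplitude
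\be
8c\,\big(s\langle12\rangle\langle34\rangle+t\langle13\rangle\langle42\rangle+u\langle14\rangle\langle23\rangle\big)
\ee
up to a phase. By the Schouten identity its modulus at $t=0$ is $16|c|s^2$, which here equals $4\kappa^2|\sum_lw_l^2|s^2$.

We now make the usual assumptions of dispersion theory \cite{pos}: the forward amplitudes exist and obey the above power counting, they are analytic and crossing symmetric, and they grow more slowly than $s^2$. The coefficient of $s^2$ in a forward elastic amplitude is then $\frac1\pi\int ds\,(\sigma+\bar\sigma)/s^2$, where $\sigma$ and $\bar\sigma$ are the total cross sections in the direct and crossed channels. Applied to states of definite helicity, this yields the sum rule
\be\label{sum}
\sum_k\zeta_k^2+\sum_l|w_l|^2+\frac{1}{2\pi\kappa^2}\int_0^\infty\frac{ds}{s^2}\,\big[\sigma_{++}(s)+\sigma_{+-}(s)\big]=1 .
\ee
Without massless bosons it reduces to the known relation for Goldstino scattering \cite{pos,BPRS}. For a free vector multiplet with a Fayet-Iliopoulos term the cross sections vanish and $\zeta^2=1$, in agreement with the value found in Section 4.

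A stronger restriction follows by taking each Goldstino in an equal superposition of its two helicities. Conservation of angular momentum leaves only the amplitudes computed above. The forward elastic amplitude is $2\kappa^2(\rho+|\sum_lw_l^2|\cos\varphi)s^2$, where $\varphi$ is set by the relative phases and can take any value. Positivity of the cross sections then requires
\be\label{bound}
\sum_k\zeta_k^2+\sum_l|w_l|^2+\Big|\sum_lw_l^2\Big|\leq1 .
\ee

Suppose finally that the only Nambu-Goldstone boson is an R-axion with decay constant $f_a$. Comparison of Eq.~(\ref{L4}) with Eq.~(4.17) of Ref.~\cite{DFK} gives $|w|^2=2|\langle W\rangle|^2/(f_a^2f^2)$, where $f^2=1/(2\kappa^2)$ and $\langle W\rangle$ is the superpotential expectation value as defined there. Equation (\ref{bound}) becomes
\be
|\langle W\rangle|\leq\tfrac12f_af\,\Big(1-\sum_k\zeta_k^2\Big)^{1/2}.
\ee
For $\zeta_k=0$ this is the bound of Ref.~\cite{DFK}, where it was also noted that $D$ terms strengthen it at tree level in renormalizable models. The stronger bound obtained here does not require the SUSY breaking sector to be weakly coupled.

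\end{document}
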